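# Reaching the optimal local energy below the glass thresholds of random MAX-K-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random MAX-K-SAT at large $K$ and clause density $\alpha$. Let $d=K\alpha2^{-K}$, and let $x\simeq\sqrt{2\ln K}$ solve $Kxe^{-x^2/2}=\sqrt{2\pi}$. We prove that, at every density of the UNSAT phase, a linear-time message-passing algorithm reaches the energy per variable $[d-\sqrt{2d}\,(x+c/x)]/K$ with $c=1-o(1)$. The cavity equations place the threshold states at $c=1-\ln2$ and the dynamical glass transition at $c=1-\ln(4/\pi)$, so the algorithm goes below both by an extensive amount. We also prove that no local algorithm improves on $c=1$ once $d$ exceeds a fixed power of $K$.

## I. Introduction

The energy landscape of a random optimization problem typically contains exponentially many metastable states. Mean-field theory assigns to them a threshold energy, near which local search is expected to stall. It is natural to ask whether an efficient algorithm can descend further, and by how much.

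Battaglia, Kolář and Zecchina [1] addressed this question numerically for random MAX-3-SAT. They combined finite-energy Survey Propagation (SP) [2] with a linear amount of backtracking. On large instances near the satisfiability transition they reached energies below the Gardner energy, which they used as a lower bound for the threshold. Backtracking SP was developed further in [3], again without a performance guarantee.

Most rigorous work concerns zero energy. Solutions can be found up to the density $(1-o(1))2^K\ln K/K$ [4], and more precisely up to the reconstruction threshold [5]. Low-degree algorithms fail at a constant multiple of that density [6]. At positive energy, a greedy algorithm improves on a random assignment by an amount of order $\sqrt d/K$ per variable [7].

For dense spin glasses, incremental message passing [8,9] attains the value of a stochastic control problem. For even models this value is optimal among Lipschitz algorithms [10]. Both results have been transferred to sparse problems in the limit $\alpha\to\infty$ at fixed $K$. However, the algorithm of [11] requires a predicate without linear Fourier terms, and the obstruction of [12] requires an even predicate. K-SAT meets neither condition. Even for the dense $K$-spin model, the recent account [13] reports only numerical evidence that the algorithmic energy lies below the dynamical one ($3\le K\le20$), and only its order of magnitude at large $K$.

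This paper determines the algorithmic energy of random MAX-K-SAT accurately enough to separate it from the glass thresholds. It differs from them only in the third term of the large-$K$ expansion of $(x+c/x)^2$, so leading-order estimates cannot decide the question. Our guarantee holds at finite density and covers the whole UNSAT phase. It is asymptotic in $K$ and does not improve the numerical values of [1] at $K=3$.

Section II fixes the notation. Section III locates the glass thresholds by the cavity method; those derivations are not rigorous, and no proof depends on them. Section IV constructs the algorithm. Section V proves the guarantee (Theorem 1) and its optimality (Theorem 2). Section VI concludes.

## II. Brief review of random MAX-K-SAT

There are $N$ spins $s_i=\pm1$ and $M=\lfloor\alpha N\rfloor$ independent clauses. Clause $a$ has a uniform set $\partial a$ of $K$ variables and independent uniform signs $J_{ai}$. It is violated when $s_i=J_{ai}$ for all $i\in\partial a$. The energy $E(s)$ is the number of violated clauses, and $\partial i$ is the set of clauses containing $i$.

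Set $\chi_{ai}(p)=p$ if $J_{ai}=1$, and $\chi_{ai}(p)=1-p$ otherwise. If the spins are independent with $\Pr(s_i=1)=p_i$, clause $a$ is violated with probability $\prod_{i\in\partial a}\chi_{ai}(p_i)$.

A *local algorithm* gives each variable an independent random seed. It computes $s_i$ from the signed factor graph and the seeds within distance $R$ of $i$. The radius $R$ may depend on $K$ and $\alpha$, but not on $N$. This class contains every procedure made of boundedly many parallel rounds of local message updates, fixings and unfixings.

As $N\to\infty$, neighborhoods converge to the *Poisson tree*, in which each variable has a Poisson$(K\alpha)$ number of descendant clauses. Averages of bounded local observables converge in probability to their expectations on this tree.

Let $\varphi$ be the standard Gaussian density, and let $x$ be the larger root of $Kx\varphi(x)=1$. Then
$$x^2=2\ln K+\ln\ln K-\ln\pi+o(1).$$
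A random assignment has energy density $d/K$, where $d=K\alpha2^{-K}$. We measure energies on the scale
$$\mathcal E(c)=\frac1K\Big[d-\sqrt{2d}\,\Big(x+\frac cx\Big)\Big].\tag{1}$$
A larger $c$ means a lower energy.

Throughout, $N\to\infty$ first, $K$ is sufficiently large, and
$$d\ge(\ln K)^{\ln\ln K}.\tag{2}$$
The formula is satisfiable with high probability for $\alpha\le2^K\ln2-O(K)$ [14], so (2) holds in the whole UNSAT phase. Estimates in $K$ and $x$ have absolute constants and are uniform in $d$. A quantity is *negligible* if it is $O(x^{-n})$ for every fixed $n$. Negative powers of $K$ and of $d$ are negligible.

## III. Glass thresholds from the cavity equations

This section works at the level of rigor of the cavity method. We use the concentration of the surveys at large $K$ [15], and the Gaussian approximation for the fields at large $d$.

*Threshold states.* Let $\mu$ be the SP reweighting parameter conjugate to $E$; it equals $2y$ in the notation of [1]. The numbers $n_\pm$ of warnings that a variable receives in the two directions are independent Poisson$(d)$ variables. Ties modify this law negligibly. The one-step replica symmetry breaking (1-RSB) potential [2] satisfies
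$$-\mu\Phi=\ln\mathbb E\,e^{-\mu\min(n_+,n_-)}+\frac{K-1}K\,d\,(1-e^{-\mu}).$$
The expectation equals $2e^{-d(1-e^{-\mu})}$ times the probability that a Poisson$(de^{-\mu})$ variable is smaller than an independent Poisson$(d)$ variable. With $v=\mu\sqrt{d/2}$, this gives
$$\mu\Phi\simeq\frac dK(1-e^{-\mu})-\ln2+\int_v^\infty\varphi .$$
The energy density $e=\partial_\mu(\mu\Phi)$ is therefore
$$Ke\simeq d-\sqrt{2d}\,\big[v+AK\varphi(v)\big],\qquad A=\tfrac12.\tag{3}$$
The threshold states are those of largest energy, and hence largest complexity, on this branch. For $v=x+u/x$, the bracket is $x+(u+Ae^{-u})/x$. Its minimum gives $c=1+\ln A$.

*Dynamical transition.* At inverse temperature $\beta$, the equilibrium energy is $Ke\simeq de^{-\beta}\simeq d-d\beta$. The transition occurs when belief propagation, started from an equilibrium configuration, first has a nontrivial fixed point [16].

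Messages $p$ produce log-odds of variance $4v^2=2d\beta^2\Psi$, where $\Psi=(1-2\mathbb E\,p(1-p))^{K-1}$. By the Nishimori identity their mean is $2v^2$. Hence
$$\mathbb E\,p(1-p)\simeq\frac{\varphi(v)}{2v}\int\frac{e^{3\lambda/2}\,\mathrm d\lambda}{(1+e^\lambda)^2}=\frac{\pi\varphi(v)}{4v}.$$
Thus $\beta\sqrt{d/2}=v\Psi^{-1/2}\simeq v+\frac\pi4K\varphi(v)$, which is (3) with $A=\pi/4$. The two glass thresholds are
$$c_{\rm th}=1-\ln2\approx0.307,\qquad c_{\rm dyn}=1-\ln(4/\pi)\approx0.758.\tag{4}$$

*Gardner energy.* Changing one warning alters the state of a variable with probability of order $\varphi(v)/\sqrt d$. This in turn changes of order $Kd$ warnings. The stability criterion of [17] then requires $v^2\ge2\ln K+\ln d+O(1)$. At large $K$ the Gardner energy thus lies far below both thresholds in (4).

## IV. Message passing in the UNSAT region

Each variable will carry a bias that evolves as a martingale driven by its cavity field. This is the incremental principle of [8,9,11]. No decision is final before the last sweep, which plays the role of backtracking. The new ingredients are an explicit martingale and an implementation whose errors are small compared with $1/K$.

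### A. The single-variable process

Messages with $K\,\mathbb E\,p(1-p)=U$ generate a field of variance about $2de^{-2U}$. A variable can therefore follow a normalized Brownian field up to time $t$ only if $U\lesssim\frac12\ln(1/t)$. We saturate this constraint with a mixture of likelihood ratios, a device that goes back to Robbins and Siegmund [18].

Put $t_-=x^{-6}$ and $t_+=1-x^{-3/2}$. With $G$ a standard Gaussian, define
$$\rho_t(v)=\Big(\frac1v+\frac t{v^3}\Big)\mathbf 1\{x\sqrt t\le v\le x^5\sqrt t\},\qquad g_t(v)=\mathbb E\,\rho_t(v-\sqrt{1-t}\,G),$$
$$\Lambda(t,Y)=\frac{g_t(Y/\sqrt t)}{K\varphi(Y/\sqrt t)}.$$
For a Wiener process $W$, $\Lambda(t,W_t)$ is the conditional expectation of $\rho_1(W_1)/(K\varphi(W_1))$ given $W_t$. So $\Lambda$ solves the backward heat equation.

Let $B$ be a Brownian motion, and let $Y$ solve
$$\mathrm dY_t=\partial_Y\ln(1+\Lambda)\,\mathrm dt+\mathrm dB_t,\qquad t_-\le t\le t_+,$$
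where $Y_{t_-}/\sqrt{t_-}$ has density proportional to $\varphi+g_{t_-}/K$. The drift is smooth with linear growth, so the solution is strong.

This process is the Doob transform of $W$ by $1+\Lambda$. Consequently $Y_t/\sqrt t$ has density proportional to $\varphi+g_t/K$, and
$$P_t=\frac{\Lambda}{1+\Lambda}(t,Y_t)$$
is a martingale in $[0,1]$, with $\mathrm dP_t=\partial_YP_t\,\mathrm dB_t$.

**Lemma 1.** Uniformly on $[t_-,t_+]$, we have $K\,\mathbb EP_t=O(\ln x)$ and
$$K\,\mathbb E\,P_t(1-P_t)=\tfrac12\ln(1/t)+O(x^{-3}),\tag{5}$$
$$K\,\mathbb E\,\partial_YP_t=x(t^{-1/2}-1)+\frac1x+O(x^{-2}t^{-1/2})>0.\tag{6}$$

*Proof.* The first claim follows from $\int g_t=O(\ln x)$. Put $v=Y/\sqrt t$, $r=1/(1+\Lambda)$ and $j_t=g_t'+vg_t$. Up to the normalization $1+O(\ln x/K)$, the left sides of (5) and (6) are $\int g_tr$ and $t^{-1/2}\int j_tr$.

We first replace $r$ by $\mathbf 1\{v<x\}$. Differentiating the Gaussian kernel gives $|j_t|\le x^{O(1)}(1+|v|)g_t$, and also $g_t\le2x^2$. Outside the window $|v-x|\le x^{-3/4}$ the error is negligible:

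- above the window, $g_tr\le K\varphi$;
- for $|v|<x-x^{-3/4}$, we have $g_t(1-r)\le g_t^2/(K\varphi)$;
- for smaller $v$, $g_t$ has a negligible Gaussian tail.

Inside the window, both cutoffs of $\rho_t$ are at least $\frac13x^{1/4}\sqrt{1-t}$ away from $v$. Therefore
$$g_t=\frac1v+O(x^{-3}),\qquad j_t=1+O(x^{-2}),\qquad\Lambda=e^{x(v-x)}\big(1+O(x^{-3/2})\big).$$
The function $(1+e^{xu})^{-1}-\mathbf 1\{u<0\}$ is odd and bounded by $e^{-x|u|}$. The replacement thus changes $\int g_tr$ by $O(x^{-3})$ and $\int j_tr$ by $O(x^{-2})$.

Let $X=x-\sqrt{1-t}\,G$. Restricting to $|G|\le x^{1/5}$ costs a negligible amount. A Taylor expansion gives
$$\int_{-\infty}^xg_t=\mathbb E\int_{x\sqrt t}^X\Big(\frac1v+\frac t{v^3}\Big)\mathrm dv=\frac12\ln\frac1t-\frac{1-t}{2x^2}+\frac{1-t}{2x^2}+O(x^{-4}).$$
In the same way,
$$\begin{aligned}\int_{-\infty}^xj_t&=g_t(x)+\mathbb E\int_{x\sqrt t}^X(v+\sqrt{1-t}\,G)\Big(\frac1v+\frac t{v^3}\Big)\mathrm dv\\&=\frac1x+x(1-\sqrt t)+\frac{\sqrt t-t}x-\frac{1-t}x+O(x^{-3}).\end{aligned}$$
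These give (5) and (6). ∎

We now discretize time. By (5),
$$\Psi(t):=\big(1-2\,\mathbb EP_t(1-P_t)\big)^{K-1}=t\,(1+O(x^{-3})).$$
Let $\delta=x^{-5/2}$, $\tau_0=t_-$ and $\tau_{\ell+1}=e^\delta\Psi(\tau_\ell)$. Let $T$ be the last index with $\tau_T\le t_+$. Successive ratios of the $\tau_\ell$ lie in $[e^{\delta/2},e^{2\delta}]$, so $T+1\le x^3$.

Put $\sigma_0^2=\Psi(\tau_0)$ and $\sigma_\ell^2=\Psi(\tau_\ell)-\Psi(\tau_{\ell-1})$. Then
$$\sigma_\ell^2\ge e^{-\delta}(\tau_{\ell+1}-\tau_\ell)\ge x^{-9}.$$

Write $B_{\tau_{\ell+1}}-B_{\tau_\ell}=\sqrt{\tau_{\ell+1}-\tau_\ell}\,Z^\ell$. Collect $Y_{t_-}$ and the Brownian bridges between grid times in a seed $\omega$, which is independent of $Z$. Then
$$P_{\tau_\ell}=F_\ell(Z^0,\dots,Z^{\ell-1};\omega)$$
for functions $F_\ell$ with values in $[0,1]$. For standard Gaussian inputs they satisfy
$$\mathbb EF_\ell=O(\ln x/K),\qquad\big(1-\mathbb E[F_\ell+F_m-2F_\ell F_m]\big)^{K-1}=\Psi(\tau_{\min(\ell,m)}),\tag{7}$$
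$$K\sum_{\ell<T}\sigma_\ell\,\mathbb E[F_TZ^\ell]\ge e^{-\delta/2}\int_{\tau_0}^{\tau_T}K\,\mathbb E\,\partial_YP_t\,\mathrm dt\ge x+\frac1x-O(x^{-3/2}).\tag{8}$$
Only (7) and (8) are used below, and only up to negligible errors. So $F_\ell$ may be replaced by a finite numerical scheme with mean error at most $K^{-3}$.

### B. The algorithm

The messages obey
$$\eta^\ell_{a\to i}=\prod_{j\in\partial a\setminus i}\chi_{aj}(p^\ell_{j\to a}),\qquad h^\ell_{i\to a}=-\sum_{b\in\partial i\setminus a}J_{bi}\,\eta^\ell_{b\to i}.\tag{9}$$
On the Poisson tree, $(h^0,h^1,\dots)$ is a symmetric compound Poisson vector. Averaging over the signs shows that its covariance is $2d\,C$, where
$$C_{\ell m}=\big(1-\mathbb E[p^\ell+p^m-2p^\ell p^m]\big)^{K-1}.\tag{10}$$
Let $C=LL^{\mathsf T}$ be the Cholesky factorization. Row $\ell$ of $L$ depends only on the law of the messages up to step $\ell$. Hence $L$ is defined recursively and depends only on $K$ and $\alpha$. Its invertibility is proved in Sec. V.

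To make a variable insensitive to any single clause, we round its fields with Wilson's layered multishift coupler [19]. Set $\varepsilon=x^{-10}$. Let $\mathcal R$ be rounding to the nearest point of the lattice $2\varepsilon S(\mathbb Z+U)$, where $U$ is uniform on $[0,1]$ and $S$ has density $2s^2\varphi(s)$ on $s>0$. We have
$$\mathbb E\,\frac{\mathbf 1\{S>u\}}{2S}=\varphi(u)\qquad(u\ge0).\tag{11}$$
So $\mathcal R(z)-z$ is a centered Gaussian of variance $\varepsilon^2$ for every $z$.

> **INPUT:** a formula, the functions $F_\ell$, and the matrix $L$.
>
> **OUTPUT:** an assignment $s$.
>
> 0. For each variable $i$, draw independently a seed $\omega_i$ and rounding maps $\mathcal R_i^0,\dots,\mathcal R_i^T$. Set $p^0_{i\to a}=F_0(\omega_i)$.
> 1. FOR $\ell=0,\dots,T-1$, on every edge:
>    - compute $\eta^\ell$ and $h^\ell$ from (9);
>    - set $\zeta^\ell_{i\to a}=(L^{-1}h_{i\to a})^\ell/\sqrt{2d}$;
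>    - set $Z^\ell_{i\to a}=\mathcal R_i^\ell\big(\sqrt{1-\varepsilon^2}\,\zeta^\ell_{i\to a}\big)$;
>    - set $p^{\ell+1}_{i\to a}=F_{\ell+1}(Z^0_{i\to a},\dots,Z^\ell_{i\to a};\omega_i)$.
> 2. Compute $p_i^T$ by the same rules and seeds, summing in (9) over all of $\partial i$.
> 3. Set $s_i=1$ with probability $p_i^T$, independently for each $i$.

The algorithm is local and performs $O((\ln K)^{3/2})$ sweeps. It uses $O_K(N+M)$ arithmetic operations.

## V. Optimizing below the glass thresholds

### A. The energy reached

**Theorem 1.** There is an absolute constant $C_1$ with the following property. For all large $K$ and every density satisfying (2), the output of the algorithm obeys
$$E(s)/N\le\mathcal E\big(1-C_1x^{-1/2}\big)$$
with probability tending to one.

The variables that matter form a fraction of order $\ln x/K$. We therefore need a Gaussian approximation with small relative error. Put $b=x^7/\sqrt d$, which is negligible.

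**Lemma 2.** Let $\zeta\in\mathbb R^n$, with $n\le x^3$, be a symmetric compound Poisson vector with identity covariance and jumps of length at most $b$. Let $Z=\sqrt{1-\varepsilon^2}\,\zeta+\varepsilon G$, where $G$ is an independent standard Gaussian vector. Then:

1. On $|z|\le x^3$, the density of $Z$ equals the standard Gaussian density $\varphi_n$ up to a negligible relative error.
2. $\mathbb E[1+|Z|;\,|Z|>x^3]\le K^{-10}$.
3. Each coordinate of $\zeta$ has $L^{\ln K}$ norm $O(x)$.

*Proof.* Expand the hyperbolic cosine in the compound Poisson exponent. For complex $\theta$ with $b|\theta|\le1$,
$$\mathbb E\,e^{\theta\cdot Z}=e^{\theta\cdot\theta/2+r(\theta)},\qquad|r(\theta)|=O(b^2|\theta|^4),$$
and the same holds for $\zeta$. Coordinatewise Chernoff bounds give claims 2 and 3.

By Fourier inversion along $\theta=z+\mathrm i\xi$, the density ratio at $z$ is
$$\int\varphi_n(\xi)\,e^{r(z+\mathrm i\xi)}\,\mathrm d\xi .$$
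For $|\xi|\le x^3/\varepsilon$, the exponent $r$ is negligible. For all $\xi$, the Gaussian part of $Z$ bounds the modulus of the integrand by $(2\pi)^{-n/2}e^{r(z)-\varepsilon^2|\xi|^2/2}$. The remaining range thus contributes at most $2\varepsilon^{-n}\Pr(|G|>x^3)$, which is negligible. ∎

*Covariances.* The matrix $C^0_{\ell m}=\Psi(\tau_{\min(\ell,m)})$ has Cholesky factor $L^0_{\ell m}=\sigma_m\mathbf 1\{m\le\ell\}$. Its least eigenvalue is at least $x^{-9}/4$.

Suppose that the entries of $C$ with indices at most $\ell$ are within $x^{-20}$ of those of $C^0$. This holds for $\ell=0$. On that block $\|L^{-1}\|\le x^5$, so one clause changes $(\zeta^0,\dots,\zeta^\ell)$ by a vector of length at most $b$. Lemma 2, (7) and (10) then show that the entries with indices at most $\ell+1$ differ negligibly from those of $C^0$. The bound does not depend on $\ell$, so errors do not accumulate.

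By induction $C-C^0$ is negligible. So is $L-L^0$, because the dimension and condition number are polynomial in $x$. In particular $\mathbb Ep^T=O(\ln x/K)$, and Hölder's inequality gives, for every random variable $X$,
$$\mathbb E\,p^T|X|\le O(\ln x/K)\,\|X\|_{\ln K}.\tag{12}$$

**Lemma 3.** Let $\Xi$ be the oscillation of $p^T$ when each coordinate of $\zeta$ moves by at most $b$, with the seeds held fixed. Then $\mathbb E\,\Xi\le x^{O(1)}/(K\sqrt d)$.

*Proof.* Condition on $\zeta$ and $\omega$. Consider the cube of half-side $b$ around $z_0=\sqrt{1-\varepsilon^2}\,\zeta$. The supremum of $p^T$ on this cube is at most the sum of $F_T$ over the lattice points whose cells meet the cube. The infimum is at least the same sum over cells containing the cube.

Put $u=b/\varepsilon$. By (11), these two families of lattice points have intensities
$$\prod_\ell\varepsilon^{-1}\varphi\big((|G_\ell|-u)_+\big)\qquad\text{and}\qquad\prod_\ell\varepsilon^{-1}\varphi\big(|G_\ell|+u\big)$$
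at the point $z_0+\varepsilon G$. Therefore
$$\mathbb E\,\Xi\le\mathbb E\Big[p^T\Big(e^{u\sum_\ell|G_\ell|}-e^{-u\sum_\ell|G_\ell|-Tu^2/2}\Big)\Big],$$
where $\varepsilon G$ is the rounding error. The inner bracket has $L^{\ln K}$ norm $O(uTx)$, and (12) concludes the proof. ∎

*Proof of Theorem 1.* By local convergence, it suffices to compute the energy density $e$ on the Poisson tree. For a clause $a$ and $i\in\partial a$,
$$\chi_{ai}(p_i^T)=\chi_{ai}(p^T_{i\to a})+J_{ai}(p_i^T-p^T_{i\to a}),\qquad|p_i^T-p^T_{i\to a}|\le\Xi_{i\to a}.$$
The pairs $(p^T_{i\to a},\Xi_{i\to a})$ are independent of each other and of the signs of $a$. Expand the product over $i$, take expectations and multiply by $\alpha$.

- The term of order zero is $d/K$.
- The terms of order one sum to $K\alpha\,\mathbb E[J_{ai}\eta^T_{a\to i}p_i^T]$, because the part containing $p^T_{i\to a}$ vanishes on averaging over $J_{ai}$. By Mecke's formula for the Poisson clauses at $i$, this equals $-\mathbb E[p_i^Th_i^T]$, where $h_i^T$ is the full field.
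- By Lemma 3, the remaining terms are bounded by
$$\frac dK\Big[(1+2\mathbb E\Xi)^K-1-2K\mathbb E\Xi\Big]\le\frac{x^{O(1)}}K.$$

Full and cavity quantities have the same law on the tree, and
$$\mathbb E[p^Th^T]=\sqrt{2d}\,\sum_{\ell\le T}L_{T\ell}\,\mathbb E[p^T\zeta^\ell].$$
By (12), replacing $\zeta^\ell$ by $Z^\ell$ changes the sum by $O(\varepsilon x^5/K)$. Next replace $L$ by $L^0$, and use Lemma 2 to replace $Z$ by a standard Gaussian vector. These changes are negligible multiples of $1/K$. The term $\ell=T$ then vanishes, and (8) gives
$$Ke\le d-\sqrt{2d}\,\Big(x+\frac1x-O(x^{-3/2})\Big)+x^{O(1)}.$$
By (2), the last term is absorbed in the error. ∎

### B. The limit for local algorithms

**Theorem 2.** There are absolute constants $C_2,C_3$ with the following property. For all large $K$ and all $d\ge K^{C_2}$, the output of every local algorithm obeys
$$E(s)/N\ge\mathcal E\big(1+C_3x^{-1/2}\big)$$
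with probability tending to one.

We follow the conditional mean of the output while the disorder is revealed, a viewpoint related to [10,20]. We then bound its energy by a duality of the kind used in [9]. The argument works directly on the sparse formula and needs no parity assumption.

Fix a local algorithm of radius $R$. Let $p_i^n$ be the probability that $s_i=1$, given all seeds and the first $n$ clauses. Write $\langle\cdot\rangle$ for the average over variables, and set
$$\psi_n=\mathbb E\big\langle(p^n)^2+(1-p^n)^2\big\rangle,\qquad t_n=K^{-4}+\frac nM\,\psi_n^{K-1}.$$
The sequence $t_n$ increases from $K^{-4}$ to $1+K^{-4}$. Since $1-\psi\le\ln(1/\psi)$,
$$\mathbb E\big\langle p^n(1-p^n)\big\rangle\le\frac1{2(K-1)}\ln\frac1{t_n-K^{-4}}.\tag{13}$$

Define
$$H_n(p)=\sum_{a\le n}\prod_{i\in\partial a}\chi_{ai}(p_i),\qquad\mathcal G_n=\frac{n2^{-K}-\mathbb EH_n(p^n)}{N\sqrt{2d}}.$$
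Then $\mathcal G_0=0$, and the mean final energy density is $d/K-\sqrt{2d}\,\mathcal G_M+o(1)$.

A *trial function* $f(t,p)$ is continuous, concave in $p$, and symmetric under $p\mapsto1-p$. We require $\partial_p^2f=-1/w$ for $p\ne0,\frac12,1$. We also require that $f$, $\partial_tf$ and $w$ be continuous and bounded by $K^{O(1)}$, and that $w$ be $K^{O(1)}$-Lipschitz.

**Lemma 4.** Let $f$ be a trial function on $[t_m,t_{m'}]$. If $C_2$ is large enough in terms of the exponents in these bounds, then
$$\begin{aligned}\mathcal G_{m'}-\mathcal G_m\le{}&\mathbb E\big\langle f(t_m,p^m)-f(t_{m'},p^{m'})\big\rangle\\&+\sum_{m\le n<m'}(t_{n+1}-t_n)\,\mathbb E\big\langle(\partial_tf+\tfrac12w)(t_n,p^n)\big\rangle+K^{-2}+o(1).\end{aligned}$$

*Proof.* Put $\kappa=\sqrt{2d}$.

*Step 1: increments are localized.* All degrees are at most $\ln^2N$, except with probability $N^{-\omega(1)}$. Let $a$ be clause $n+1$, and let $\Delta=p^{n+1}-p^n$. Compare the algorithm with a run in which $a$ is resampled.

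Suppose that $i$ is farther than $R$ from $a$ in the revealed formula. The two outputs at $i$ can differ only if the resampled clause lands near $i$, or if unrevealed clauses create a short path from $i$ to $a$. Counting paths gives $|\Delta_i|\le N^{-1+o(1)}$. There are only $N^{o(1)}$ other variables, so $t_{n+1}-t_n=o(1)$.

The same count shows that changing one clause or seed changes the trajectories $(p_i^n)_n$ by $N^{o(1)}$, in supremum norm summed over $i$. By the Efron–Stein inequality, averages of Lipschitz functions of these trajectories are concentrated. So is the final energy density.

*Step 2: an inequality on trees.* Write $p=p^n$. Since $p^n$ is a martingale,
$$\mathbb E[H_{n+1}(p+\Delta)-H_n(p)]=2^{-K}+\mathbb EQ.$$
Here $Q$ is the sum of $H_n(p+\Delta)-H_n(p)-\nabla H_n(p)\cdot\Delta$ and the change in the violation probability of $a$.

By Step 1, setting $\Delta$ to zero outside the $R$-ball of $a$ changes $Q$ by $N^{-1+o(1)}$. The event that the $(R+3)$-ball contains a cycle contributes $N^{-1+o(1)}$ to $\mathbb EQ$. Off this event, root the ball at $a$.

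Let $\eta_{b;ij}$ be the product of the $\chi_{bl}(p_l)$ over $l\in\partial b\setminus\{i,j\}$, and define $\eta_{a;j}$ likewise. By Taylor's formula, a clause $b$ with parent $i$ contributes to $-Q$ at most
$$\sum_{j\in\partial b\setminus i}\big(\eta_{b;ij}|\Delta_i||\Delta_j|+K\Delta_j^2\big).$$
The root contributes at most $\sum_{j\in\partial a}(\eta_{a;j}|\Delta_j|+K\Delta_j^2)$.

At time $t_n$, put $w_j=w(p_j)$ and
$$\mathcal B_j=f(p_j)+\partial_pf(p_j)\Delta_j-f(p_j+\Delta_j).$$
We use slope zero at $p_j=\frac12$. If $p_j\in\{0,1\}$, then $\Delta_j=0$ and we set $\mathcal B_j=0$. Concavity and the Lipschitz bound on $w$ give
$$\mathcal B_j\ge\frac{\Delta_j^2}{2(w_j+K^{O(1)}|\Delta_j|)}.$$
Young's inequality then yields, for $0\le u\le1$,
$$u|\Delta_j|+K\Delta_j^2\le\Big(1+\frac{K^{O(1)}}\kappa\Big)\Big(\kappa\mathcal B_j+\frac{u^2w_j}{2\kappa}\Big).$$
Each variable has only one parent clause. Therefore
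$$-Q\le\Big(1+\frac{K^{O(1)}}\kappa\Big)\Big[\kappa\sum_j\mathcal B_j+\frac1{2\kappa}\Big(\sum_i\Delta_i^2D_i^n+\sum_{j\in\partial a}\eta_{a;j}^2w_j\Big)\Big],\tag{14}$$
where
$$D_i^n=\sum_{b\in\partial i,\ b\le n}\ \sum_{j\in\partial b\setminus i}\eta_{b;ij}^2\,w_j.$$

*Step 3: averaging $D_i^n$.* If $p^n$ were independent of the clauses, the mean of $D_i^n$ would be
$$\bar D_n=2\kappa^2\,\frac nM\,(K-1)\,\psi_n^{K-2}\,\mathbb E\langle w\rangle.$$
We handle the dependence by a union bound. Put $\gamma=d^{-1/4}$. Cut the steps into $O(1/\gamma)$ blocks, in each of which $n/M$ and $\psi_n$ vary by at most $\gamma$.

In a block $I$, give each variable $j$ three labels: the maxima over $I$ of $p_j^n$, of $1-p_j^n$ and of $w(t_n,p_j^n)$, each rounded up to a multiple of $\gamma$. Let $D_i^I$ be $D_i$ evaluated with these labels and with all clauses revealed by the end of $I$. Then $D_i^n\le D_i^I$ for $n\in I$.

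For a fixed array of labels, let $\bar D^I$ be the mean of $D_i^I$ over fresh random clauses. It is independent of $i$ up to $o(1)$. By Doob's inequality, the average oscillation of $p_j^n$ in a block has mean $O(\sqrt\gamma)$, and by Step 1 it is concentrated. So, with high probability, the actual labels satisfy
$$\bar D^I\le\bar D_n+K^{O(1)}d\sqrt\gamma\le K^{O(1)}d\qquad(n\in I).$$

Fix an array with $\bar D^I\le K^{O(1)}d$ and a set $\mathcal S$ of variables. Then $\sum_{i\in\mathcal S}D_i^I$ is a sum of independent nonnegative clause contributions, each at most $K^{O(1)}$. There are $e^{O(N\ln d)}$ arrays and sets. Bernstein's inequality and a union bound give, with high probability,
$$\sum_i(D_i^I-\bar D^I)_+\le NK^{O(1)}\sqrt{d\ln d}.\tag{15}$$

The quadratic variation $q_i=\sum_n(p_i^{n+1}-p_i^n)^2$ has a uniform exponential tail, because its increments and its conditional expected remainder are at most one. For variables with $q_i\le K^2$, use (15). For the others, use $D_i^n\le K^{O(1)}|\partial i|$, Hölder's inequality and $\mathbb E|\partial i|\le2^Kd$. The same crude bound shows that the exceptional events contribute $o(N)$. We obtain
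$$\frac1{Nd}\,\mathbb E\sum_{n,i}\Delta_i^2(D_i^n-\bar D_n)\le K^{O(1)}\Big(d^{-1/8}+d^{-1/4}\sqrt{\ln d}+2^Ke^{-\Omega(K^2)}\Big)+o(1).$$
This is at most $K^{-3}$ when $C_2$ is large.

*Step 4: summation.* We have
$$\mathbb E\sum_i\Delta_i^2=\frac N2(\psi_{n+1}-\psi_n),\qquad\mathbb E\sum_{j\in\partial a}\eta_{a;j}^2w_j=\kappa^2\,\frac NM\,\psi_n^{K-1}\,\mathbb E\langle w\rangle+o(1).$$
After Step 3, the last two terms of (14) therefore sum to
$$\frac{N\kappa}2\sum_n(t_{n+1}-t_n)\,\mathbb E\langle w\rangle+o(N).$$
Moreover $\mathbb E\mathcal B_j=\mathbb E[f(t_n,p_j^n)-f(t_n,p_j^{n+1})]$. Summation by parts produces the boundary values of $f$ and the term $\partial_tf$. The prefactor in (14) adds at most $K^{O(1)}/\kappa$ to $\mathcal G_{m'}-\mathcal G_m$. ∎

*Proof of Theorem 2.* Let $m$ be the first index with $t_m\ge x^{-6}$. We use one trial function before $m$ and another after it.

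*Early times.* Let $\mathsf s$ be the binary entropy, and take $f=\sqrt t\,\mathsf s(p)/x$. Then $w=xp(1-p)/\sqrt t$. Since $\mathsf s(p)\le2p(1-p)\ln K+1/K$,
$$\partial_tf+\tfrac12w\le\frac{xp(1-p)+1/K}{\sqrt t}.$$
Also $f\ge0$, and $f\le K^{-2}$ at the initial time. Lemma 4 and (13) give
$$K\mathcal G_m\le O(x^{-2}\ln x).\tag{16}$$

*Late times.* For $x^{-6}\le t\le1+K^{-4}$, define
$$\Omega(t,z)=\frac{1+x^{-1/2}}K\int_{x-\sqrt x}^{x^5}e^{\theta z-\theta^2t/2}\,\frac{\mathrm d\theta}{\theta^2},$$
$$\vartheta=\frac{x+1}{\sqrt t},\qquad\Gamma=\vartheta\Omega,\qquad V=\frac{\ln(1+\Gamma)}\vartheta.$$
For $p\le\frac12$ put
$$f(t,p)=px\sqrt t+\inf_z\,[V(t,z)-pz],$$
and extend $f$ by symmetry.

We check that this is a trial function. For $z=v\sqrt t$ with $x-1\le v\le x$, a Gaussian integration gives, with relative errors $O(x^{-2})$,
$$\Omega_z\simeq\frac{1+x^{-1/2}}{Kv\varphi(v)},\qquad\Gamma\simeq\frac{x+1}v\,\Omega_z.\tag{17}$$
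At $v=x$ this implies $\Gamma\le2$ and $V_z=\Omega_z/(1+\Gamma)>\frac12$. The function $V$ is convex in $z$, and $V_z\to0$ as $z\to-\infty$. So for $0<p\le\frac12$ the minimizer satisfies $V_z=p$ and $z<x\sqrt t$.

It follows that $\partial_pf=x\sqrt t-z>0$, so the symmetric extension is concave. It is nonnegative because $f(t,0)=0$, and $w=V_{zz}$ at the minimizer.

The function $\vartheta V$ is the logarithmic Laplace transform of a measure on $[0,x^5]$. Hence $|V_{zzz}|\le x^5V_{zz}$, and $V_{zz}$, $V_{zt}$, $V_{zzt}$ are bounded by $x^{O(1)}$. The Lipschitz bound follows from
$$\partial_pw=\frac{V_{zzz}}{V_{zz}},\qquad\partial_tw=V_{zzt}-V_{zt}\frac{V_{zzz}}{V_{zz}}.$$

Since $\Omega_t+\frac12\Omega_{zz}=0$, differentiation gives
$$V_t+\tfrac12V_{zz}+\tfrac12\vartheta V_z^2=\frac{\ln(1+\Gamma)-\Gamma/(1+\Gamma)}{2t\vartheta}\le\frac{\Gamma^2}{4x\sqrt t}.$$
At the minimizer, therefore,
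$$\partial_tf+\tfrac12w\le\frac1{2\sqrt t}\Big[xp(1-p)-p^2+\frac{\Gamma^2}{2x}\Big].$$
If $v\ge x-1$, then (17) gives $\Gamma\le4p$, and the last two terms have a negative sum. If $v<x-1$, then $\Gamma=O(e^{-x})$ by monotonicity. In that case we also have $\Gamma=O(x^3p)$, because $\Omega_z\ge(x-\sqrt x)\Omega$. In both cases
$$\partial_tf+\tfrac12w\le\frac{(x+x^{-2})\,p(1-p)}{2\sqrt t}.$$
By (13), the sum in Lemma 4 is at most
$$\frac{x+x^{-2}}{K-1}\int_0^1\frac{\ln(1/t)}{4\sqrt t}\,\mathrm dt+o(1)=\frac{x+x^{-2}}{K-1}+o(1).$$

For the boundary term, take $z=0$ in the infimum. This gives $f\le\Omega(t,0)+2x\sqrt t\,p(1-p)$, and (13) yields
$$K\,\mathbb E\langle f(t_m,p^m)\rangle\le\frac{1+x^{-1/2}}{x-\sqrt x}+O(x^{-2}\ln x).$$
Adding (16), we find $K\mathcal G_M\le x+1/x+O(x^{-3/2})$. The concentration of the final energy, shown in Step 1, completes the proof. ∎

## VI. Conclusions

For large $K$, a linear-time algorithm provably reaches $\mathcal E(1-o(1))$ throughout the UNSAT phase. By the cavity values (4), this is below the threshold states by about $\ln2\,\sqrt{d/\ln K}/K$ per variable. It is below the dynamical transition by about $\ln(4/\pi)\sqrt{d/\ln K}/K$.

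For $d\ge K^{C_2}$, the constant $c=1$ is optimal among local algorithms. Together with the estimate of Sec. III, this puts the Gardner energy out of their reach in that range. The descent below the threshold states observed in [1] thus persists at large $K$, while for local algorithms at these densities the descent below the Gardner energy does not.

We have not proved optimality for densities between (2) and $d=K^{C_2}$. The main obstacle is the union bound in Step 3 of Lemma 4. The regime $d=O(\ln K)$, where the fields are no longer Gaussian, also requires a different analysis.
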